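\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\IA}{{\mathbb A}}
\newcommand{\IG}{{\mathbb G}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
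\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\uP}{\underline{P}}
\newcommand{\uQ}{\underline{Q}}
\newcommand{\uN}{\underline{N}}
\newcommand{\uW}{\underline{W}}

\begin{document}

\title[Patching local uniformizations]
{Patching local uniformizations in every dimension, up to a retraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Zariski's approach to resolution of singularities has two parts. The first
is \emph{local uniformization}: to make a variety smooth at the centre of
one valuation. The second is \emph{patching}: to pass from local
uniformizations to a single smooth variety. In characteristic zero, Zariski
carried out the first part in all dimensions \cite{Z1}, and the second in
dimension at most three \cite{Z3}. Patching has remained confined to that
range; see Piltant's analysis \cite{Pi} and \cite[\S1.2]{T}.

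Hironaka's theorem \cite{H} bypassed the problem. In its modern proofs,
local constructions glue because they are functorial, as explained by
Bierstone and Milman \cite[Sect.\,7]{BM}. In positive characteristic, where
maximal contact fails, patching is still needed. The theorem of Cossart and
Piltant on threefolds \cite{CP} goes through local uniformization, and in
higher dimension even a complete solution of the local problem is not known
to give resolution. (Perry and Schreieder \cite{PS} have recently sketched
a proof of resolution when the characteristic is large with respect to the
dimension. There are also announcements for arbitrary characteristic
\cite{Hu, Ti}. We use none of these.)

We show here that local uniformizations can be patched, in every dimension
and characteristic, if the smooth variety is allowed to have larger
dimension than the given one. No functoriality, and no compatibility between
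the local uniformizations, is required.

Throughout, $k$ is a perfect field and $K$ is a finitely generated extension
of $k$, of transcendence degree $n$. A \emph{model} is a variety with
function field $K$. Let $\cZ$ denote the set of all valuations of $K$ that
are trivial on $k$. We say that $v\in\cZ$ admits \emph{local uniformization
with normal crossings} if, for every projective model $X$ and closed subset
$S\subsetneq X$, there is a smooth affine model $X_v\to X$ on which $v$ has
a centre, such that the inverse image of $S$ lies in a simple normal
crossings divisor.

\begin{theorem}\label{main}
Suppose that every $v\in\cZ$ admits local uniformization with normal
crossings. Let $X$ be a projective model and let $\cI\subset\cO_X$ be a
nonzero ideal. Then there is a projective birational morphism $X'\to X$
which factors as
$$
X'\hookrightarrow W\stackrel{r}{\longrightarrow} X,
$$
where:
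\begin{enumerate}
\item $W$ is a smooth quasi-projective variety, containing $X'$ as a closed
subvariety.
\item $\cI\cdot\cO_W$ is the ideal of a divisor with simple normal crossings
support.
\end{enumerate}
\end{theorem}

Resolution of singularities would be the same statement with $W=X'$. We have
not achieved this, so Theorem \ref{main} falls short of a solution of
Zariski's problem in its original form. Nor do we prove local
uniformization. What we obtain is an exact local-to-global principle for
the following weaker notion.

\subsection{Weak uniformization}
Let $Z\subset\cZ$. We say that $K$ is \emph{weakly uniformizable along $Z$}
if, for every projective model $X$ and closed subset $S\subsetneq X$, there
are a smooth quasi-projective variety $W$, a simple normal crossings divisor
$D\subset W$, a morphism $r:W\to X$ with $r^{-1}(S)\subset D$, and a
rational section $\Spec K\to W\setminus D$ of $r$ which extends to
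$\Spec\cO_w\to W$ for every $w\in Z$.

When $Z=\{v\}$, this follows from local uniformization with normal
crossings. It is the version with boundary of the condition that $\cO_v$ be
a filtered colimit of smooth $k$-algebras (cf. \cite{AD}).

\begin{theorem}[Patching of weak uniformizations]\label{patch}
$K$ is weakly uniformizable along $\cZ$ if and only if it is weakly
uniformizable along $\{v\}$, for every $v\in\cZ$.
\end{theorem}

The ``only if'' part is trivial. For the converse, Zariski's compactness
theorem \cite{Z2} gives finitely many varieties $W_i$, each with its own
rational section, such that every valuation has a centre on one of them.
The issue is to replace these by one variety and one section.

\begin{corollary}\label{cor}
Under the equivalent conditions of Theorem \ref{patch}:
\begin{enumerate}
\item The Riemann--Zariski space of $K/k$, as a locally ringed space, is a
cofiltered limit of smooth varieties.
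\item Every Pr\"ufer domain containing $k$, with field of fractions $K$, is
a filtered colimit of smooth $k$-algebras.
\end{enumerate}
\end{corollary}

\subsection{Method}
We realize the local uniformizations as subschemes of one smooth ambient
variety $P$, transverse to a normal crossings divisor $E$. The proof then
has three ingredients.

\smallskip\noindent
{\bf Tubes.} A transverse subscheme $\{u=0\}$ is replaced by the tube
$\{u=c\,u'\}$, where $c$ is a monomial in the components of $E$. Where $c$
is a unit, this imposes no condition, so $c$ acts as a cut-off function.
Several tubes can be imposed at once without creating singularities,
provided that the subschemes which matter at any one point are nested
(Proposition \ref{tube}).

\smallskip\noindent
{\bf Irrational walls.} To obtain nested subschemes, we cut the space of
valuations into disjoint cells, along walls on which a ratio of two values
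is a prescribed irrational number. We cover the walls by new, finer
uniformizations, and repeat. Each round forces the remaining valuations to
have larger rational rank, so there are at most $n$ rounds (Section
\ref{sec:walls}).

\smallskip\noindent
{\bf A Newton step.} On the resulting tube, the equations that we want to
solve hold modulo the cube of a Jacobian ideal. After adding variables, they
can be solved exactly (Proposition \ref{newton}).

\smallskip
These are combined by induction on the transcendence degree of the residue
field of a valuation (Section \ref{sec:proof}).

Several of the tools are classical. Tubes are N\'eron's dilatations
\cite[\S3.2]{BLR}. The Newton step is a global logarithmic form of the
implicit function argument of Tougeron and Elkik \cite{E}, which is also
used in Popescu's smoothing theorem \cite{Po}. Lemma \ref{logprod} is the
logarithmic product construction of Kato and Saito \cite{KS}. Transverse
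subschemes are local analogues of Tevelev's sch\"on varieties \cite{Tev},
and the idea of adding ambient coordinates to reduce to monomial
transformations is central to Teissier's programme \cite{Tei}. As far as we
know, the combination of nested tubes with induction on irrational walls is
new.

\begin{question}
Under the hypothesis of Theorem \ref{main}, can $W$ be taken to be
projective?
\end{question}

\section{Pairs and valuations}
We write $\cO_w$, $\fm_w$ and $\kappa(w)$ for the valuation ring, maximal
ideal and residue field of $w\in\cZ$. Except in Corollary \ref{cor}(1), we
give $\cZ$ the \emph{constructible topology}, generated by the sets
$\{w(f)\geq0\}$ and $\{w(f)<0\}$, $f\in K^*$. Then $\cZ$ is a closed subset
of $\{0,1\}^K$, and therefore compact. The set of \emph{specializations} of
$v\in\cZ$ is the closed set
\begin{equation}\label{Zv}
Z_v:=\{w:\ \cO_w\subset\cO_v\}
=\bigcap_{0\neq f\in\fm_v}\{w:\ w(f)>0\}.
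\end{equation}
If $v$ is the trivial valuation, then $Z_v=\cZ$.

\begin{definitions}
A \emph{pair} $\uP=(P,E,a)$ consists of a smooth quasi-projective variety
$P$ and a simple normal crossings divisor $E$, together with a marked point
$a:\Spec K\to P\setminus E$. It is \emph{projective} if $P$ is. A
\emph{morphism} $(P',E',a')\to(P,E,a)$ is a morphism $\varphi:P'\to P$ such
that $\varphi(a')=a$ and $\varphi^{-1}(E)\subset E'$ as sets. When a
construction (such as a product) gives a disconnected smooth scheme, we
keep the component containing the marked point. We usually denote all
marked points by $a$.

A valuation $w$ is \emph{centred on} $P$ if $a$ extends to $\Spec\cO_w$. The
image $c_P(w)$ of the closed point is its \emph{centre}. The valuations
centred on $P$ form an open subset of $\cZ$.

A \emph{monomial divisor} is an integer combination $M$ of the components of
$E$. If $w$ is centred on $P$, we set $w(M):=w(m(a))$, where $m$ is a local
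equation of $M$ at $c_P(w)$. A finite family of monomial divisors is
\emph{locally ordered} if any two members satisfy $M\leq M'$ or $M'\leq M$
near each point.
\end{definitions}

The property of being locally ordered is preserved by pull-back. If $M,M'$
are locally ordered, then
\begin{equation}\label{compare}
w(M)\geq w(M')\quad\Longrightarrow\quad M\geq M'\ \text{ near } c_P(w),
\end{equation}
because an effective divisor through the centre has positive value.

\begin{lemma}\label{reform}
$K$ is weakly uniformizable along $Z$ if and only if, for every projective
pair $\uP$ and every closed subscheme $Y\subset P$ containing $a$, there is
a morphism of pairs $\uW\to\uP$ which factors through $Y$, such that every
$w\in Z$ is centred on $W$.
\end{lemma}

\begin{proof}
Given $\uP$ and $Y$, choose a projective model $X$ on which $a$ extends to
a morphism $X\to P$. This morphism factors through $Y$. Apply the
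definition, with $S$ the inverse image of $E$. Conversely, given $X$ and
$S$, embed $X$ in a projective space $P$ so that $S$ lies in a hyperplane
$E\not\supset X$, and take $Y=X$.
\end{proof}

The following lemma is well known (cf. \cite{G}).

\begin{lemma}\label{order}
A finite family of monomial divisors becomes locally ordered after a finite
sequence of blowings-up, each with centre an intersection of two components
of the boundary.
\end{lemma}

\begin{proof}
It is enough to treat two divisors. Write $M-M'=\sum a_iE_i$. Call
$\{E_i,E_j\}$ \emph{bad} if $E_i\cap E_j\neq\emptyset$ and $a_ia_j<0$. Its
\emph{weight} is $(|a_i|,|a_j|)$, where $|a_i|\geq|a_j|$, and weights are
ordered lexicographically. Blow up $E_i\cap E_j$, for a bad set of maximal
weight. This separates $E_i$ from $E_j$. The exceptional components have
coefficient $a_i+a_j$, which is zero or has the sign of $a_i$, and is
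smaller than $a_i$ in absolute value. If an exceptional component forms a
bad set with the strict transform of $E_l$, then $\{E_i,E_l\}$ was bad, of
strictly greater weight. Hence either the maximal weight drops, or the
number of bad sets of that weight drops. When no bad set remains, $M$ and
$M'$ are locally ordered.
\end{proof}

\section{Logarithmic differentials and transversality}

\subsection{Extensions of a pair}
Write $\Omega_{\uP}:=\Omega^1_{P/k}(\log E)$.

\begin{definitions}
A morphism $\varphi:\uP'\to\uP$ is \emph{log smooth} if
$\varphi^*\Omega_{\uP}\to\Omega_{\uP'}$ is injective on every fibre. An
\emph{extension} of a projective pair $\uP$ is a log smooth morphism
$\uP'\to\uP$ with $\uP'$ projective.

A closed subscheme $Y\subset P$, or its ideal, is \emph{transverse} at
$y\in Y$, of codimension $c$, if the ideal is generated at $y$ by functions
$u_1,\ldots,u_c$ whose differentials are linearly independent in
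$\Omega_{\uP}\otimes k(y)$.
\end{definitions}

Let $x_1,\ldots,x_s$ be local equations of the components of $E$ through
$y$. The kernel of $\Omega^1_P\otimes k(y)\to\Omega_{\uP}\otimes k(y)$ has
basis $dx_1,\ldots,dx_s$. So the condition on the $u_i$ means that
$(u,x):P\to\IA^{c+s}$ is smooth at $y$.

By definition, transversality is preserved by log smooth pull-back.
Composites of extensions are extensions. The projection from the product
with a projective pair is an extension. So are the blowings-up of Lemma
\ref{order}, which induce isomorphisms on logarithmic differentials.

\begin{definition}
A \emph{tropical function} on a projective pair $\uP$ is a rule
$w\mapsto G(w)$, $w\in\cZ$, obtained by finitely many sums, differences and
minima from the rules $w\mapsto w(f)$, $f\in K^*$, and $w\mapsto w(M)$,
where $M$ is a monomial divisor.
\end{definition}

Given a tropical function $G$, we can cover $\cZ$ by finitely many open and
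closed sets, on each of which $G(w)=w(f)$ for a fixed $f$. In particular,
$\{G\geq0\}$ is open and closed.

\begin{lemma}\label{trop}
Finitely many tropical functions on $\uP$ can be represented by a locally
ordered family of monomial divisors on an extension of $\uP$. Nonnegative
functions can be represented by effective divisors.
\end{lemma}

\begin{proof}
The rule $w\mapsto w(f)$ is represented on the product of $\uP$ with
$(\IP^1,\{0,\infty\},f)$. If $M,M'$ are locally ordered, then their
componentwise minimum represents $\min(w(M),w(M'))$. So the first assertion
follows from Lemma \ref{order}. For the second, write $G=\max(G,0)$.
\end{proof}

\begin{lemma}\label{principal}
Let $\uP$ be a projective pair, and let $\cD\subset\cO_P$ be an ideal that
does not vanish at $a$. Then there are an extension $\uP'$ and an effective
monomial divisor $B$ on $P'$, such that
$$
\cD\cdot\cO_{P'}+\cI=\cO_{P'}(-B)+\cI,
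$$
where $\cI$ is the ideal of the reduced closure $X$ of $a$ in $P'$.
\end{lemma}

\begin{proof}
Choose a line bundle $L$ generated by sections $\tau_j$, such that
$\cD\otimes L$ is generated by sections $\sigma_i$. Discard the sections that
vanish at $a$. Take the product of $\uP$ with copies of
$(\IP^1,\{0,\infty\})$, with coordinates $t_i$, $t'_j$ and marked points
$(\sigma_i/\tau_1)(a)$, $(\tau_j/\tau_1)(a)$. Blow up so that all the divisors
$\dv t_i$, $\dv t'_j$ are locally ordered.

Let $x\in X$, and let $\dv t_{i_0}$ and $\dv t'_{j_0}$ be the smallest
members of their respective families near $x$. The ratios
$\tau_j/\tau_{j_0}$ and $\sigma_i/\sigma_{i_0}$ are regular on $X$ at $x$.
Therefore $\tau_{j_0}$ generates $L|_X$, and $t_{i_0}/t'_{j_0}$ generates
$\cD\cdot\cO_{X,x}$. Either $t_{i_0}/t'_{j_0}$ or its inverse is regular on
$P'$ at $x$. In the second case the inverse is a unit, since its restriction
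to $X$ is a unit. So we can take for $B$ the positive part of
$\min_i\dv t_i-\min_j\dv t'_j$.
\end{proof}

\subsection{Logarithmic products}
Let $\uP=(P,E,a)$ and $\uQ=(Q,F,a)$ be pairs. Suppose that, for each
component $E_i$ of $E$, we are given an effective monomial divisor $M_i$ on
$Q$. Let $N$ be the scheme over $P\times Q$ that parametrizes isomorphisms
$\cO(E_i)\cong\cO(M_i)$, for all $i$, which match the canonical sections.
It is affine over $P\times Q$. In terms of local equations $x_i$ of $E_i$ and
$m_i$ of $M_i$, it is given by
\begin{equation}\label{Neq}
x_i=\lambda_im_i,\qquad \lambda_i\in\IG_m.
\end{equation}

\begin{lemma}\label{logprod}
The projection $N\to Q$ is smooth. With the inverse image of $F$ as
boundary, $N$ is a pair $\uN$ over $\uP\times\uQ$. Moreover, $\Omega_{\uN}$
is the pull-back of $\Omega_{\uP\times\uQ}$, and $\Omega^1_{N/Q}$ is the
pull-back of $\Omega_{\uP}$.
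\end{lemma}

\begin{proof}
We work near a point of $P$. If $E_i$ does not contain this point, then
\eqref{Neq} determines $\lambda_i$ and imposes the open condition
$m_i\neq0$. The remaining equations $x_1,\ldots,x_s$ extend to \'etale
coordinates $(x,y)$ on $P$. By base change, $(\lambda_1,\ldots,\lambda_s,y)$
are \'etale coordinates for $N$ over $Q$. The assertions on differentials
follow from $d\log x_i=d\log\lambda_i+d\log m_i$. Finally, the part of $N$
over $Q\setminus F$ is $(P\setminus E)\times(Q\setminus F)$. So the marked
point lifts, and the inverse image of $E$ lies in the boundary.
\end{proof}

\subsection{Uniformizations as transverse subschemes}

\begin{lemma}\label{embed}
Let $\uP'\to\uP$ be an extension, and let $\cI\subset\cO_P$ be an ideal. Let
$\varphi:\uW\to\uP$ be a morphism of pairs which factors through $V(\cI)$.
Then there are an extension $\uP''\to\uP'$ and an ideal
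$\cJ\supset\cI\cdot\cO_{P''}$, such that $\cJ$ vanishes at $a$ and is
transverse at $c_{P''}(w)$, for every $w$ centred on $W$.
\end{lemma}

\begin{proof}
Let $D_j$ be the components of the boundary of $\uW$. Each $\cO(D_j)$ is a
quotient of two very ample line bundles. So there is an immersion of $W$ in
a product $Q_0$ of projective spaces, such that each $\cO(D_j)$ is the
restriction of a line bundle $L_j$. Let $Q$ be the fibre product over $Q_0$
of the projective completions of the $L_j$. Let $F_j\subset Q$ be the divisor
given by the zero section of $L_j$, and set $F=\sum F_j$. The canonical
sections of the $\cO(D_j)$ define an immersion $W\to Q$ with $F_j|_W=D_j$.

Write $\varphi^*E_i=\sum_jm_{ij}D_j$, set $M_i:=\sum_jm_{ij}F_j$, and form
$\uN$ as above. The morphism $W\to P\times Q$ lifts to $N$. The lift is an
immersion, because $W\to Q$ is. Its image is transverse in $\uN$: it is
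smooth, and the local equations of the boundary of $\uN$ restrict to
functions with independent differentials on $W$.

By Lemma \ref{order}, there is an extension $\uP''$ of $\uP'\times\uQ$ on
which the pull-backs of $E_i$ and $M_i$ are locally ordered, for each $i$.
Let $N''\subset P''$ be the complement of the supports of the divisors
$E_i-M_i$. There is a natural morphism $N''\to N$. It is log smooth by Lemma
\ref{logprod}, since $\uP''\to\uP\times\uQ$ is log smooth. Hence the inverse
image $W''$ of $W$ is a transverse locally closed subscheme of $P''$. Let
$\cJ$ be the ideal of its closure. Clearly, $\cJ$ contains
$\cI\cdot\cO_{P''}$ and vanishes at $a$.

If $w$ is centred on $W$, then $w(E_i)=w(M_i)$ for all $i$. By
\eqref{compare}, $c_{P''}(w)\in N''$. The image of this point in $N$ is
$c_N(w)\in W$. So $c_{P''}(w)\in W''$, as required.
\end{proof}

\section{Tubes and the Newton step}

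\begin{proposition}\label{tube}
Let $\uP$ be a projective pair and let $Z\subset\cZ$. Let $\cJ_\sigma$ be
finitely many ideals vanishing at $a$, and let $C_\sigma$ be a locally
ordered family of effective monomial divisors, with the same index set.
Suppose that, for every $w\in Z$, the ideals $\cJ_\sigma$ with
$w(C_\sigma)>0$ are transverse at $c_P(w)$ and totally ordered by inclusion.
Then there is a morphism of pairs $\uW\to\uP$, such that every $w\in Z$ is
centred on $W$, and
$$
\cJ_\sigma\cdot\cO_W\subset\cO_W(-C_\sigma),\quad\text{for all }\sigma.
$$
\end{proposition}

\begin{proof}
Let $\cA$ be the $\cO_P$-subalgebra of $k(P)$ generated by the fractional
ideals $\cJ_\sigma(C_\sigma)$. The required inclusions hold on $\Spec\cA$.
The morphism $\Spec\cA\to P$ is affine, of finite type, and an isomorphism
over $P\setminus E$. In particular, $a$ lifts.

Let $w\in Z$ and $y=c_P(w)$. If $w(C_\sigma)=0$, then $y\notin C_\sigma$, so
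$\sigma$ contributes nothing to $\cA$ near $y$. Number the other ideals as
$\cJ_1\subset\cdots\subset\cJ_l$. A minimal system of generators of $\cJ_j$
at $y$ has independent differentials, and therefore extends to a minimal
system of generators of $\cJ_{j+1}$. So there are functions $u_1,\ldots,u_e$,
with independent differentials in $\Omega_{\uP}\otimes k(y)$, such that
$\cJ_j=(u_1,\ldots,u_{e_j})$ near $y$.

Let $x_1,\ldots,x_s$ be equations of the components of $E$ through $y$. Let
$m_i(x)$ be the monomial defining the largest of the divisors $C_j$ with
$e_j\geq i$. Then, near $y$,
$$
\cA=\cO_P[u_1/m_1,\ldots,u_e/m_e].
$$
The morphism $(u,x):P\to\IA^{e+s}$ is smooth near $y$, hence flat. So
$\Spec\cA$ is its base change by
$$
(u',x)\mapsto\big(m_1(x)u'_1,\ldots,m_e(x)u'_e,\,x\big).
$$
It follows that, over a neighbourhood of $y$, $\Spec\cA$ is smooth and the
inverse image of $E$ has simple normal crossings. Since $u'_i(a)=0$ for all
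$i$, the valuation $w$ has a centre there. Let $W$ be the union of these open
subsets of $\Spec\cA$, for $w\in Z$.
\end{proof}

If $Y\subset P$ is a closed subscheme with ideal $\cI_Y$, let $\cD_c(Y)$
denote its \emph{logarithmic Jacobian ideal} of order $c$. This is the ideal
generated by $\cI_Y$ and the coefficients of the forms
$$
df_1\wedge\cdots\wedge df_c\in{\textstyle\bigwedge^c}\Omega_{\uP},
\qquad f_1,\ldots,f_c\in\cI_Y.
$$
It is the unit ideal at any point where $Y$ is transverse of codimension
$c$.

\begin{proposition}\label{newton}
Let $\uP$ be a projective pair and let $v\in\cZ$. Let $Y\subset P$ be a
closed subscheme which contains $a$ and is transverse of codimension $c$ at
$c_P(v)$. Let $\psi:\uW_1\to\uP$ be a morphism of pairs, and let $B$ be an
effective monomial divisor on $W_1$. Suppose that every $w\in Z_v$ is
centred on $W_1$ and that, at its centre,
\begin{equation}\label{approx}
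\cD_c(Y)\cdot\cO_{W_1}=\cO_{W_1}(-B),\qquad
\cI_Y\cdot\cO_{W_1}\subset\cO_{W_1}(-3B).
\end{equation}
Then there is a morphism of pairs $\uW\to\uP$ which factors through $Y$,
such that every $w\in Z_v$ is centred on $W$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{logprod} with $\uQ=\uW_1$ and $M_i=\psi^*E_i$. The graph of
$\psi$ lifts to a section of the smooth morphism $N\to W_1$. Let $\cE$ be the
ideal of this section, so that $\cE/\cE^2=\psi^*\Omega_{\uP}$. Set
$$
T:=\Spec\cO_N[\cE(2B)],
$$
and let $q:T\to P$ be the projection.

Let $b$ be a local equation of $B$. Let $h_1,\ldots,h_m$ be local generators
of $\cE$ corresponding to a frame of $\Omega_{\uP}$, with dual frame
$\partial_1,\ldots,\partial_m$. Near the section, $h$ defines an \'etale
morphism $N\to W_1\times\IA^m$. By base change, $\eta:=h/b^2$ defines an
\'etale morphism $T\to W_1\times\IA^m$. The section lifts to $T$, as
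$\{\eta=0\}$, and we use it to lift $a$. Then each $w\in Z_v$ has a centre
$t_w\in T$, lying on $\{\eta=0\}$, and $t_v$ is a generization of $t_w$. For
$f\in\cO_P$, we have
\begin{equation}\label{taylor}
q^*f\equiv\psi^*f+b^2\sum_{l}\psi^*(\partial_lf)\,\eta_l
\pmod{b^4(\eta)^2}.
\end{equation}

Fix $w\in Z_v$, and let $\fm$ be the maximal ideal of $W_1$ at its centre.
We have $\cI_Y\cdot\cO_{W_1}\subset\fm b$. This follows from \eqref{approx}
if $b\in\fm$, and from $a\in Y$ if $b$ is a unit. Therefore $(b)$ is
generated by a single Jacobian minor. In other words, after renumbering the
frame, there is a column $f=(f_1,\ldots,f_c)$ of sections of $\cI_Y$ whose
matrix $(\psi^*\partial_lf_i)$ has the form $(A\mid A')$, where $A$ is
square and $\delta:=\det A$ generates $(b)$.

Let $A^\sharp$ be the adjugate of $A$. Up to sign, the entries of
$A^\sharp A'$ are $c\times c$ minors, so they are divisible by $\delta$.
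Split $\eta=(\eta',\eta'')$ in the same way as the matrix. By \eqref{approx}
and \eqref{taylor}, the column
$$
g:=\frac{A^\sharp\,q^*f}{b^2\delta}
$$
is regular at $t_w$, and
$$
g\equiv\frac{A^\sharp\,\psi^*f}{b^2\delta}+\eta'
+\frac{A^\sharp A'}{\delta}\,\eta''\pmod{(\eta)^2}.
$$
It vanishes at $a$, and therefore at $t_w$. Its derivative with respect to
$\eta'$ at $t_w$ is the identity matrix. So $V(g)$ is smooth over $W_1$ at
$t_w$.

It remains to see that these local subschemes fit together and map to $Y$.
The ideal $\cD_c(Y)$ is trivial at $c_P(v)$, so $b$ and $\delta$ are units
at $t_v$. Thus $f_1,\ldots,f_c$ have independent differentials at $c_P(v)$,
and therefore generate $\cI_Y$ there. It follows that $V(g)=q^{-1}(Y)$ near
$t_v$. In particular, a single irreducible component $\overline W$ of
$q^{-1}(Y)$ passes through $t_v$. Give $\overline W$ its reduced structure.
It does not depend on $w$.

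In a small enough neighbourhood of $t_w$, both $V(g)$ and $\overline W$ are
integral closed subschemes. They agree near $t_v$, so they are equal. Hence
$\overline W$ is smooth over $W_1$ at every $t_w$. Let $W$ be the open subset
of $\overline W$ where it is smooth over $W_1$, with boundary the inverse
image of that of $\uW_1$. Then $q:\uW\to\uP$ has the required properties.
\end{proof}

\section{Proof of the patching theorem}\label{sec:proof}
In this section we prove Theorem \ref{patch}, apart from Claim \ref{claim}
below, and deduce the other results of Section 1.

Assume that $K$ is weakly uniformizable along each single valuation. We will
show that $K$ is weakly uniformizable along $Z_v$, for every $v\in\cZ$. The
theorem is the case of the trivial valuation.

We argue by induction on the transcendence degree of $\kappa(v)$ over $k$.
If it is zero, then $Z_v=\{v\}$ and there is nothing to prove. In general, a
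specialization $v'\neq v$ of $v$ induces a nontrivial valuation of
$\kappa(v)$, with residue field $\kappa(v')$. So $\kappa(v')$ has smaller
transcendence degree, and we can assume that $K$ is weakly uniformizable
along $Z_{v'}$. This assumption is used only through the following claim,
which is proved in Section \ref{sec:walls}.

\begin{claim}\label{claim}
Let $\uP$ be a projective pair, and let $\cI\subset\cO_P$ be an ideal
vanishing at $a$. Let $B$ be an effective monomial divisor with $v(B)=0$.
Then there is a morphism of pairs $\uW\to\uP$, such that every $w\in Z_v$ is
centred on $W$, and $\cI\cdot\cO_W\subset\cO_W(-B)$ at $c_W(w)$.
\end{claim}

We verify the criterion of Lemma \ref{reform}. Let $\uP_0$ be a projective
pair, and let $Y_0\subset P_0$ be a closed subscheme containing $a$.

\medskip\noindent
{\bf Step I. Uniformization at $v$.} By hypothesis and Lemma \ref{reform},
there is a morphism of pairs to $\uP_0$, factoring through $Y_0$, on whose
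source $v$ is centred. By Lemma \ref{embed}, there are an extension $\uP_1$
of $\uP_0$ and a closed subscheme $Y_1\subset P_1$ which contains $a$, maps
to $Y_0$, and is transverse at the centre of $v$. Let $c$ be its codimension
there, and set $\cD:=\cD_c(Y_1)$.

The ideal $\cD$ is trivial at the centre of $v$, so it does not vanish at
$a$. Lemma \ref{principal} gives an extension $\uP_2$ of $\uP_1$ and an
effective monomial divisor $B$, such that
\begin{equation}\label{jac}
\cD\cdot\cO_{P_2}+\cI=\cO_{P_2}(-B)+\cI,
\end{equation}
where $\cI$ is the ideal of the closure of $a$. Then $v(B)=0$ and
$\cI_{Y_1}\cdot\cO_{P_2}\subset\cI$.

\medskip\noindent
{\bf Step II. Uniformization at all specializations of $v$.} Apply Claim
\ref{claim} to $\uP_2$, $\cI$ and $3B$, to obtain $\uW_1\to\uP_2$. Let
$w\in Z_v$. Let $(\cO,\fm)$ be the local ring of $W_1$ at the centre of $w$,
and let $b\in\cO$ be an equation of $B$. We have $\cI\cO\subset(b^3)$ and
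$\cI\cO\subset\fm$, so $\cI\cO\subset\fm b$. By \eqref{jac} and Nakayama's
lemma, $\cD\cO=(b)$. Moreover, $\cI_{Y_1}\cO\subset(b^3)$.

Thus $\uW_1\to\uP_1$ and $Y_1$ satisfy the hypotheses of Proposition
\ref{newton}. We get a morphism $\uW\to\uP_1$ which factors through $Y_1$,
with every $w\in Z_v$ centred on $W$. Its composite with $\uP_1\to\uP_0$
factors through $Y_0$. This completes the induction. \hfill$\Box$

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{patch}, $K$ is weakly uniformizable along $\cZ$. Apply this
to the blowing-up $X_1$ of $\cI$, with $S$ the zero set of
$\cI\cdot\cO_{X_1}$. We get $W\to X_1\to X$, where $\cI\cdot\cO_W$ is
invertible and its zero set lies in a simple normal crossings divisor. Let
$X'\subset W$ be the closure of the rational section. It is a
quasi-projective model on which every valuation has a centre. So it is
complete, and hence projective.
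\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Let $\cC$ be the category of quasi-projective varieties with a
$K$-point, on which every $w\in\cZ$ is centred. Every object of $\cC$
receives a unique morphism from any sufficiently high projective model. So
$\cC$ is cofiltered, and the projective models form an initial subcategory.
Their limit is the Riemann--Zariski space. By Theorem \ref{patch}, every
object of $\cC$ receives a morphism from a smooth object. So the full
subcategory of smooth objects is also cofiltered and initial, and has the
same limit.

(2) Let $R$ be such a Pr\"ufer domain. It is enough to factor the inclusion
of each finitely generated subalgebra $A\subset R$ through a smooth algebra,
and we can assume that $A$ has field of fractions $K$. Let $X$ be a
projective closure of $\Spec A$. As above, Theorem \ref{patch} gives
$X'\subset W\stackrel{r}{\to}X$, with $X'$ a projective model. Nonzero
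finitely generated ideals of $R$ are invertible, so $\Spec R\to X$ lifts to
$X'$, and hence to $r^{-1}(\Spec A)$. By Jouanolou's lemma \cite{J}, there
is a torsor under a vector bundle on $r^{-1}(\Spec A)$ whose total space is
affine. Since $\Spec R$ is affine, our morphism lifts to this smooth affine
variety.
\end{proof}

\section{Gluing along irrational walls}\label{sec:walls}
We now prove Claim \ref{claim}. Set
$$
Z:=\{w\in Z_v:\ w(B)>0\}.
$$
This is a compact subset of $\cZ$. For a tropical function $G$ and $w\in Z$,
define
$$
\rho_G(w):=\sup\{t\in\IQ:\ G(w)\geq t\,w(B)\}\in[-\infty,\infty].
$$
For real $\theta$, the subsets
$$
\{\rho_G>\theta\}=\bigcup_{t>\theta}\{G(w)\geq t\,w(B)\},\qquad
\{\rho_G<\theta\}=\bigcup_{t<\theta}\{G(w)<t\,w(B)\}
$$
of $Z$ are open. Where $\rho_G$ and $\rho_{G'}$ are finite, we have
$\rho_{G\pm G'}=\rho_G\pm\rho_{G'}$.

\subsection{Uniformization with a margin}

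\begin{lemma}\label{margin}
Let $\uP'$ be an extension of $\uP$, let $\cI'\subset\cO_{P'}$ be an ideal
vanishing at $a$, and let $h\in Z$. Then there are a morphism of pairs
$\uW_h\to\uP'$ which factors through $V(\cI')$, and a tropical function
$G_h$, such that:
\begin{enumerate}
\item $\rho_{G_h}(h)>0$.
\item Every $w\in\cZ$ with $G_h(w)>0$ is centred on $W_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b\in\fm_h$ be the value at $a$ of a local equation of $B$ at the centre
of $h$. The radical of $b\cO_h$ is a prime ideal. Localizing $\cO_h$ at this
prime gives a valuation $h'$ with $\fm_{h'}=\sqrt{b\cO_h}$. Now $\fm_v$ is
also a prime of $\cO_h$, and $b\notin\fm_v$ because $v(B)=0$. Hence
$\fm_v\subsetneq\fm_{h'}$. That is, $h'$ is a specialization of $v$,
different from $v$.

By the inductive assumption of Section \ref{sec:proof}, there is a morphism
$\uW_h\to\uP'$ which factors through $V(\cI')$, such that every
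$w\in Z_{h'}$ is centred on $W_h$. The valuations centred on $W_h$ form an
open set. By \eqref{Zv} and compactness, this open set contains
$\{w(f_1)>0,\ldots,w(f_m)>0\}$, for some nonzero
$f_1,\ldots,f_m\in\fm_{h'}$, $m\geq1$. Set $G_h(w):=\min_iw(f_i)$. Then (2)
holds. A power of each $f_i$ lies in $b\cO_h$, which gives (1).
\end{proof}

\subsection{Cells and walls}
We construct, for $r=0,1,\ldots$, a closed subset $Z^r\subset Z$, an
extension $\uP^r$ of $\uP$, and an ideal $\cI^{(r)}$ on $P^r$ vanishing at
$a$. We start with $Z^0:=Z$, $\uP^0:=\uP$ and $\cI^{(0)}:=\cI$, and we stop
when $Z^r$ is empty.

Suppose that $Z^r\neq\emptyset$. Apply Lemma \ref{margin} to $\uP^r$ and
$\cI^{(r)}$, at every point of $Z^r$. By compactness, we can select finitely
many of the resulting $(\uW_{r,i},G_{r,i})$, $i=1,\ldots,m_r$, and
$\varepsilon>0$, such that
$$
Z^r\subset\bigcup_i\{\rho_{r,i}>\varepsilon\},
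\qquad\text{where }\rho_{r,i}:=\rho_{G_{r,i}}.
$$
Choose $\theta_r\in(0,\varepsilon)$ so that $1,\theta_0,\ldots,\theta_r$ are
linearly independent over $\IQ$. Define the \emph{cells} of round $r$ by
$$
O_{r,i}:=\{w\in Z:\ \rho_{r,i}(w)>\theta_r,\ \text{ and }\
\rho_{r,j}(w)<\theta_r\text{ for all }j<i\}.
$$
These sets are open and pairwise disjoint. Every $w\in O_{r,i}$ satisfies
$G_{r,i}(w)>0$, and is therefore centred on $W_{r,i}$. Set
$$
Z^{r+1}:=Z^r\setminus\bigcup_iO_{r,i}.
$$

Next, apply Lemma \ref{embed} successively to the morphisms
$\uW_{r,i}\to\uP^r$. Since transversality is preserved by further
extensions, we get a single extension $\uP^{r+1}$ of $\uP^r$, with ideals
$$
\cJ_{r,i}\supset\cI^{(r)}\cdot\cO_{P^{r+1}},\qquad i=1,\ldots,m_r,
$$
such that $\cJ_{r,i}$ vanishes at $a$ and is transverse at the centre of
every $w\in O_{r,i}$. Set $\cI^{(r+1)}:=\sum_i\cJ_{r,i}$.

\begin{lemma}\label{stop}
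The construction stops after at most $n$ rounds.
\end{lemma}

\begin{proof}
Let $w\in Z^{r+1}$, and let $i$ be the least index such that
$\rho_{r,i}(w)\geq\theta_r$. Since $w\notin O_{r,i}$, we have
$\rho_{r,i}(w)=\theta_r$.

Suppose now that $w\in Z^n$. Then there are tropical functions
$G_0,\ldots,G_{n-1}$ with $\rho_{G_r}(w)=\theta_r$ for each $r$. An integer
linear relation among the $n+1$ values
$$
w(B),\ G_0(w),\ \ldots,\ G_{n-1}(w)
$$
would give the same relation among $1,\theta_0,\ldots,\theta_{n-1}$. So these
values are linearly independent. This is impossible, since the rational rank
of $w$ is at most the transcendence degree $n$.
\end{proof}

We thus have finitely many cells $O_\sigma$, $\sigma=(r,i)$, which cover $Z$.
Pull all the ideals back to the last pair constructed. They have the
following properties, which persist on any further extension:
\begin{enumerate}
\item[(a)] $\cJ_\sigma$ contains the pull-back of $\cI$ and vanishes at $a$.
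\item[(b)] $\cJ_\sigma$ is transverse at the centre of every $w\in O_\sigma$.
\item[(c)] If $O_\sigma\cap O_{\sigma'}\neq\emptyset$, then one of
$\cJ_\sigma$, $\cJ_{\sigma'}$ contains the other.
\end{enumerate}
Property (c) holds because distinct cells of the same round are disjoint,
and each ideal contains all those of the earlier rounds.

\subsection{Cut-off divisors}
Let $\sigma=(r,i)$. For rational numbers $\alpha<\theta_r<\beta$, let
$H_\sigma^{\alpha,\beta}(w)$ be the minimum of
$$
G_{r,i}(w)-\beta\,w(B)\qquad\text{and}\qquad
\alpha\,w(B)-G_{r,j}(w),\quad j<i.
$$
If $w\in Z$ and $H_\sigma^{\alpha,\beta}(w)>0$, then
$\rho_{r,i}(w)\geq\beta$ and $\rho_{r,j}(w)\leq\alpha$ for $j<i$. So
$w\in O_\sigma$. Conversely, every $w\in O_\sigma$ lies in the open set
$$
\{w\in Z:\ \mu\,H_\sigma^{\alpha,\beta}(w)\geq w(B)\},
$$
once $\alpha,\beta$ are close enough to $\theta_r$ and the positive integer
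$\mu$ is large enough. These open sets increase as $\alpha,\beta$ approach
$\theta_r$ and $\mu$ grows. By compactness, we can fix $\alpha,\beta,\mu$ for
each $\sigma$ so that the resulting sets still cover $Z$. We can also assume
that $\mu\alpha$ and $\mu\beta$ are integers. Define tropical functions
$$
C_\sigma(w):=\max\Big(0,\ \min\big(w(B),\ \mu\,H_\sigma^{\alpha,\beta}(w)
\big)\Big).
$$
Then:
\begin{enumerate}
\item[(d)] If $w\in Z_v$ and $C_\sigma(w)>0$, then $w\in O_\sigma$.
\item[(e)] For every $w\in Z$, there is $\sigma$ such that
$C_\sigma(w)=w(B)$.
\end{enumerate}

By Lemma \ref{trop}, we can pass to an extension on which the $C_\sigma$ are
represented by effective monomial divisors that form, together with $B$, a
locally ordered family. Properties (a)--(d) give the hypotheses of
Proposition \ref{tube}, for the set $Z_v$. So there is a pair $\uW$ over
$\uP$, on which every $w\in Z_v$ is centred, such that
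$$
\cI\cdot\cO_W\subset\cJ_\sigma\cdot\cO_W\subset\cO_W(-C_\sigma),
\quad\text{for all }\sigma.
$$
If $w\in Z$, then some $C_\sigma$ coincides with $B$ near the centre of $w$,
by (e) and \eqref{compare}. If $w\in Z_v\setminus Z$, then $B$ does not pass
through the centre of $w$. In either case,
$\cI\cdot\cO_W\subset\cO_W(-B)$ at $c_W(w)$. This proves Claim \ref{claim},
and completes the proof of Theorem \ref{patch}. \hfill$\Box$

\section{Comparison with birational patching and an example}

\subsection{Zariski's method}
To combine two local uniformizations birationally, one has to compare them
where both are smooth. In dimension three this is done using
principalization of ideals and the factorization of birational morphisms of
surfaces \cite{Z3, Pi}. No such comparison is made above. On an overlap we
ask only for a third uniformization that maps to both, and we interpolate by
varying the radius of a tube.

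Our cut-off divisors belong to the ambient variety, where the functions
defining the walls are independent coordinates. The only principalization
needed there is that of monomial ideals (Lemma \ref{order}). Like the
monomial case of \cite[Sect.\,5]{BM}, this is valid in every characteristic.

\subsection{Example}
The independence of these coordinates is also the reason that our argument
does not give $W=X'$. Let $K=k(x,y)$. The plane $\IA^2$ uniformizes every
valuation centred at the origin. Suppose that a wall is described by the
function $f=x^3/y^2$. We then pass to the smooth variety
$\IA^2\times\IP^1$, with the marked point $(x,y,f)$. If $t$ is the affine
coordinate on $\IP^1$, the closure of the marked point is given by
$$
ty^2=x^3,
$$
which is singular along the $t$-axis. So making $f$ a morphism destroys the
smoothness of the birational model, while the ambient variety, which still
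maps to $\IA^2$, remains smooth. A birational version of Theorem
\ref{patch} would have to overcome this difficulty.

\end{document}
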